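\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\D}{{\rm D}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\RRR}{{\rm R}}
\newcommand{\Dir}{\mathcal D}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ffi}{\varphi}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Static black holes with Euclidean volume growth]{On the uniqueness of static vacuum black holes with Euclidean volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study static vacuum black holes in higher dimensions without assuming asymptotic flatness. In every dimension, a complete solution with compact horizon and asymptotic volume ratio close to $1$ is Schwarzschild--Tangherlini. In five spacetime dimensions the sharp threshold is $1/2$. We also prove that a spin solution asymptotic to a Ricci-flat cone with a parallel spinor is the generalized Schwarzschild solution over that cone. The horizon may be disconnected throughout. An example shows that the decay assumption in the last statement cannot be dropped.
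\end{abstract}

\maketitle

\noindent\textsc{MSC (2020):} 83C57, 53C21, 53C25, 53C27.

\noindent\underline{Keywords}: static metrics, black hole uniqueness, Ricci-flat cones, parallel spinors.

\section{Introduction and statements of the results}

\subsection{Setting of the problem.}
By a \emph{static black hole} we mean a connected, metrically complete Riemannian manifold $(M,g_0)$ of dimension $n\ge3$, with nonempty compact boundary, together with a smooth function $u$ such that
\begin{equation}\label{eq:static}
\left\{\begin{array}{rcll}
u\,\Ric&=&\D^2u&\text{in }M,\\
\Delta u&=&0&\text{in }M,\\
u&>&0&\text{in }M\setminus\pa M,\\
u&=&0&\text{on }\pa M.
\end{array}\right.
\end{equation}
The \emph{horizon} $\pa M$ may be disconnected. It is totally geodesic, and $|\D u|>0$ on it. No behavior at infinity is prescribed, and solutions that differ by a constant factor in $u$ are identified.

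Let $(\Sigma,h)$ be a closed connected $(n-1)$-manifold with $\Ric_h=(n-2)h$, and let $m>0$. The \emph{generalized Schwarzschild solution} over $(\Sigma,h)$ is
\begin{equation}\label{eq:schw}
g_0=\frac{d\varrho\otimes d\varrho}{1-2m\varrho^{2-n}}+\varrho^2h,\qquad u=\sqrt{1-2m\varrho^{2-n}},\qquad \varrho^{n-2}\ge2m .
\end{equation}
For the round sphere this is the Schwarzschild--Tangherlini solution.

It is the only asymptotically flat static black hole. For $n=3$ this is the theorem of Israel~\cite{Isr} and of Bunting and Masood-ul-Alam~\cite{BM}. For $n\ge4$ it is due to Hwang~\cite{Hw} and to Gibbons, Ida and Shiromizu~\cite{GIS}, and it rests on the Positive Mass Theorem~\cite{SY}. Agostiniani and Mazzieri~\cite{AM} gave a different approach, through monotone quantities along the level sets of $u$. For $n\ge4$ it requires a condition on the total scalar curvature of the horizon.

For $n=3$, Reiris~\cite{Rei} removed the asymptotic assumption: a static black hole is either Schwarzschild, or flat, or has a Kasner end. He pointed to higher dimensions as a further field for his methods. There the solutions~\eqref{eq:schw} show that many more ends occur, as observed in~\cite{And00,GIS}. Their stability is studied in~\cite{GH}.

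We consider solutions whose \emph{asymptotic volume ratio}
\[
\theta=\liminf_{R\to\infty}\frac{|B(o,R)|}{\omega_nR^n}
\]
is positive, where $o$ is an interior point and $\omega_n$ is the volume of the Euclidean unit ball. We ask when such a solution must be of the form~\eqref{eq:schw}.

\begin{definition}\label{def:AC}
A static black hole is \emph{asymptotically conical of order $\tau>0$} over $(\Sigma,h)$ if the complement of a compact set is identified with $(r_0,\infty)\times\Sigma$ in such a way that, with respect to the cone metric $g_C=dr\otimes dr+r^2h$,
\[
|\na_C^{\,j}(g_0-g_C)|=O(r^{-\tau-j}),\qquad j=0,1,2 .
\]
We write $g_0-g_C=O_2(r^{-\tau})$, and use $o_2$ likewise. When $\Sigma=\Sph^{n-1}/\Gamma$, the solution is called \emph{ALE with group $\Gamma$}.
\end{definition}

\subsection{Statements of the main results.}
A spin structure on $M$ induces one on the cone. The first theorem concerns cones that carry a parallel spinor for this structure. Their links have real Killing spinors~\cite{Bar}. They include Calabi--Yau, $G_2$ and ${\rm Spin}(7)$ cones.

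\begin{theorem}[Uniqueness on cones]\label{thm:cone}
Let $(M,g_0,u)$ be a static black hole, asymptotically conical of order $\tau>(n-2)/2$ over $(\Sigma,h)$. Assume that $M$ is spin and that the cone has a nonzero parallel spinor for the induced spin structure. Then $(M,g_0,u)$ is isometric to a generalized Schwarzschild solution over $(\Sigma,h)$. In particular, the horizon is connected.
\end{theorem}

The second theorem assumes only a lower bound on the volume growth.

\begin{theorem}[Uniqueness from volume growth]\label{thm:vol}
For every $n\ge4$ there is $\ep_n\in(0,1/2]$ with the following property. Let $(M,g_0,u)$ be an $n$-dimensional static black hole.
\begin{itemize}
\item[(i)] If $\theta>1-\ep_n$, then it is a Schwarzschild--Tangherlini solution.
\item[(ii)] If $n=4$ and $\theta>0$, then it is ALE of order $2$ with some group $\Gamma$, and $\theta=1/|\Gamma|$.
\item[(iii)] If $n=4$ and $\theta>1/2$, then it is a Schwarzschild--Tangherlini solution.
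\end{itemize}
\end{theorem}

The constant in (iii) is sharp, because the solution~\eqref{eq:schw} over $\R P^3$ has $\theta=1/2$.

\subsection{Strategy of the proof.}
We first show that $\theta>0$ forces $u$ to converge to a positive constant and $M$ to have one end.

The proof of Theorem~\ref{thm:cone} follows a known scheme: the conformal doubling of~\cite{BM}, followed by Witten's argument~\cite{Wit}. On a general cone, the second end of the double closes up with a singular point. Positive mass theorems for ALE ends are proved in~\cite{Nak,Dahl}, and conical singularities are treated in~\cite{DSW}. The latter also appear in Lucietti's uniqueness theorem~\cite{Luc}. We avoid any analysis at the singular point by passing to the \emph{cylindrical ansatz} of~\cite{AM}. Its scalar curvature is a multiple of $|\na\ffi|^2$, for a proper function $\ffi$, and one weighted identity then shows that the Dirac operator has dense range.

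For Theorem~\ref{thm:vol} we study blow-downs of the end, using the regularity theory of Anderson~\cite{And90} and of Cheeger and Naber~\cite{CN}. We then improve the curvature decay by applying the refined Kato inequality of Bando, Kasue and Nakajima~\cite{BKN} to the associated Ricci-flat metric in dimension $n+1$.

\subsection{Summary.}
Section~\ref{sec:cons} contains consequences of the two theorems and an example with slow decay. Section~\ref{sec:conf} sets up the conformal metrics, and Section~\ref{sec:int} contains the integral identities. The theorems are proved in Section~\ref{sec:proofs}. The convergence of the potential is proved in the Appendix.

\subsection{Further directions.}
These results fall short of a classification of the solutions with $\theta>0$. For $n=4$ we do not treat non-spin manifolds with $\Gamma\neq\{1\}$, or groups that fix no spinor. For $n\ge5$ the constant $\ep_n$ is not explicit. The methods also leave untouched two harder problems. One is the axial symmetry of the solutions with a Kasner end~\cite{Rei}. The other is the uniqueness of Schwarzschild--de Sitter among solutions with two horizons, for which see~\cite{Tian} in the axisymmetric case.

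\section{Consequences of the uniqueness theorems}\label{sec:cons}

\subsection{Five spacetime dimensions.}

\begin{corollary}\label{cor:5d}
Let $(M,g_0,u)$ be a $4$-dimensional spin static black hole with $\theta>0$, and let $\Gamma$ be the group given by Theorem~\ref{thm:vol}. Assume one of the following.
\begin{itemize}
\item[(a)] $\theta>1/4$.
\item[(b)] $\Gamma$ is conjugate in ${\rm O}(4)$ to a subgroup of ${\rm SU}(2)$ that is cyclic of odd order, binary tetrahedral or binary icosahedral.
\end{itemize}
Then $(M,g_0,u)$ is the quotient of a Schwarzschild--Tangherlini solution by $\Gamma$.
\end{corollary}

\begin{proof}
Spin structures on the cone are lifts of $\Gamma$ to ${\rm Spin}(4)={\rm SU}(2)\times{\rm SU}(2)$. A lift contained in one factor fixes a spinor.

In case (b) such a lift exists, and it is the only lift because ${\rm Hom}(\Gamma,\Z_2)=0$. In case (a) we have $|\Gamma|\le3$. The groups of order $1$ and $3$ acting freely on $\Sph^3$ fall under (b). For $\Gamma=\{\pm1\}$, the two lifts send the generator to $(-1,1)$ and to $(1,-1)$. In all cases Theorem~\ref{thm:cone} applies with $\tau=2$.
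\end{proof}

\subsection{Backgrounds of special holonomy.}

\begin{corollary}\label{cor:bubbles}
Let $X$ be a complete, noncontractible, asymptotically conical spin manifold with a nonzero parallel spinor. Let $M$ be obtained from $X$ by removing finitely many open balls with disjoint closures. Then $M$ carries no static black hole asymptotic to the cone of $X$ with order $\tau>(n-2)/2$.
\end{corollary}

\begin{proof}
The parallel spinor passes to the asymptotic cone. By Theorem~\ref{thm:cone}, exactly one ball is removed and $M$ is diffeomorphic to $[0,\infty)\times\Sph^{n-1}$. Hence $X$ is contractible, a contradiction.
\end{proof}

For example, Chen and Teo~\cite{CT} found a rotating black hole on the Eguchi--Hanson instanton. Corollary~\ref{cor:bubbles} shows that it has no static counterpart, with or without symmetry.

\subsection{The role of the decay assumption.}
Let $h_s$ be the metric on $\Sph^7$ obtained from the round one by multiplying the directions tangent to the fibers of $\Sph^7\to\Sph^4$ by $s$. Its Ricci eigenvalues are $\rho_1=2/s+4s$ and $\rho_2=12-6s$, with multiplicities $3$ and $4$. Its scalar curvature is $S=3\rho_1+4\rho_2$. The squashed metric $h=\frac95h_{1/5}$ satisfies $\Ric_h=6h$, and its cone has holonomy ${\rm Spin}(7)$~\cite{Bar}. For this cone Theorem~\ref{thm:cone} requires $\tau>3$.

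\begin{proposition}\label{prop:slow}
There is a continuous family of pairwise nonhomothetic static black holes on $[0,\infty)\times\Sph^7$, all asymptotically conical of order $8/3$ over $(\Sph^7,h)$.
\end{proposition}

\begin{proof}
Take $g_0=dt\otimes dt+f(t)^2h_{s(t)}$ and $u=u(t)$. Let $L_0,L_1,L_2$ be the logarithmic derivatives of $u$, $f\sqrt s$ and $f$. Set $(d_0,d_1,d_2)=(1,3,4)$, $\rho_0=0$ and $\xi=\sum d_iL_i$. The static equations read
\[
\dot L_i+\xi L_i=\rho_i/f^2,\qquad \xi^2-\sum d_iL_i^2=S/f^2 .
\]
Put $X_i=L_i/\xi$, $G=\sum d_iX_i^2$ and $d\sigma=\xi\,dt$. Then $\sum d_iX_i=1$, and
\[
\frac{dX_i}{d\sigma}=(1-G)\Big(\frac{\rho_i}{S}-X_i\Big),\qquad \frac{d\log s}{d\sigma}=2(X_1-X_2).
\]
In the variables $X_0$, $Z=X_1-X_2$ and $y=\log(5s)$, the origin is a rest point, with linearization
\[
X_0'=-\tfrac67X_0,\qquad Z'=-\tfrac67\big(Z+\tfrac{20}{189}y\big),\qquad y'=2Z .
\]
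The eigenvalues are $-6/7$, $-10/21$ and $-8/21$, so the origin is a sink.

For $s_0$ near $1/5$ there is a smooth local solution with
\[
u(0)=0,\quad \dot u(0)=1,\quad f(0)=1,\quad s(0)=s_0,\quad \dot f(0)=\dot s(0)=0,
\]
and it depends continuously on $s_0$~\cite{EW,Bohm}. For $s_0=1/5$ it is the solution~\eqref{eq:schw}, whose trajectory tends to the sink. Hence so do the trajectories for all $s_0$ close to $1/5$, at the rate $O(e^{-8\sigma/21})$.

Since $(1/\xi)^{\cdot}=G\to1/7$ exponentially in $\sigma$, these solutions are complete and $t\asymp e^{\sigma/7}$. After a translation in $t$, we get $\xi=7t^{-1}(1+O(t^{-8/3}))$ and $y=O(t^{-8/3})$. The constraint $f^2=S/(\xi^2(1-G))$ then gives $f^2=\frac95t^2(1+O(t^{-8/3}))$. The estimates for the derivatives follow from the equations. Finally, the ratio $\rho_1/\rho_2$ is strictly monotone near $s=1/5$, so it distinguishes the horizons up to homothety.
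\end{proof}

\section{A conformally equivalent formulation of the problem}\label{sec:conf}

\subsection{The behavior of the potential.}
The following statement is proved in the Appendix.

\begin{proposition}\label{prop:pot}
A static black hole with $\theta>0$ has one end. After multiplying $u$ by a constant, we have $0\le u<1$ and
\[
1-u=O\big(d(o,\cdot)^{2-n}\big).
\]
\end{proposition}

We use this normalization from now on. In the rest of this section, and in Section~\ref{sec:int}, the hypotheses of Theorem~\ref{thm:cone} are in force. By decreasing $\tau$ we may assume $\tau\le n-2$. Define $m>0$ by
\[
\int_{\pa M}|\D u|\,d\sigma=(n-2)\,m\,|\Sigma| .
\]

\begin{lemma}\label{lem:exp}
We have $u=1-mr^{2-n}+o_2(r^{2-n})$.
\end{lemma}

\begin{proof}
The functions $R^{n-2}(1-u(R\,\cdot))$ are bounded by $Cr^{2-n}$. They are harmonic for metrics that converge to $g_C$ in $C^2_{\rm loc}$ as $R\to\infty$. By the Schauder estimates, they subconverge in $C^2_{\rm loc}$ to a harmonic function on the cone that is bounded by $Cr^{2-n}$ for all $r>0$. Separation of variables shows that this function is a multiple of $r^{2-n}$. The conserved flux of $\D u$ shows that the multiple is $m$.
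\end{proof}

\subsection{The cylindrical ansatz on the double.}
Let $\hat M$ be the double of $M$. Extend $g_0$ evenly and $u$ oddly. These extensions are analytic~\cite{Chr}, and the spin structure of $M$ extends to $\hat M$. Following~\cite{AM}, set
\[
g=(1-u^2)^{\frac2{n-2}}g_0,\qquad \ffi=\log\frac{1+u}{1-u}.
\]
The function $\ffi:\hat M\to\R$ is proper. With $\na$ the connection of $g$, the static equations become (see~\cite[Section~3]{AM})
\begin{equation}\label{eq:qe}
\Ric_g-\coth(\ffi)\,\na^2\ffi+\frac{d\ffi\otimes d\ffi}{n-2}=\frac{|\na\ffi|_g^2}{n-2}\,g,\qquad \Delta_g\ffi=0 .
\end{equation}
The metric of Bunting and Masood-ul-Alam is
\[
\hat g=\Big(\frac{1+u}2\Big)^{\frac4{n-2}}g_0=e^{2f}g,\qquad f=\frac{\ffi-\log4}{n-2}.
\]
Taking the trace of~\eqref{eq:qe} gives
\begin{equation}\label{eq:Rg}
\RRR_g=(n-1)(n-2)\,|\na f|_g^2 .
\end{equation}
The conformal transformation law of the Ricci tensor, combined with~\eqref{eq:qe}, gives
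\begin{equation}\label{eq:hatric}
\Ric_{\hat g}=(\coth\ffi-1)\,\na^2\ffi\quad\text{on }\{\ffi\ne0\}.
\end{equation}
In particular $\hat g$ is scalar flat.

By Lemma~\ref{lem:exp}, the function
\[
|\na\ffi|_g=2|\D u|\,(1-u^2)^{-\frac{n-1}{n-2}}
\]
is bounded on $\hat M$. On the end of $M$, where $u\to1$, we have $\coth\ffi-1=O(r^{4-2n})$ and $|\na^2\ffi|_{g_C}=O(r^{-2})$. Therefore, on that end,
\begin{equation}\label{eq:decay}
k:=\hat g-g_C=O_2(r^{-\tau}),\qquad |\Ric_{\hat g}|=O(r^{2-2n}).
\end{equation}

\section{Integral identities}\label{sec:int}

We identify the spinor bundles of $g_C$ and $\hat g$ on the end of $M$ through the symmetric square root of the endomorphism relating the two metrics. Let $\psi_0$ be a smooth spinor on $\hat M$, supported in this end, which for large $r$ equals a $g_C$-parallel spinor of unit length. We write $\hat\na$ and $\hat\Dir$ for the spin connection and the Dirac operator of $\hat g$.

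\begin{proposition}\label{prop:witten}
For every smooth compactly supported spinor $\xi$, the spinor $\psi=\psi_0+\xi$ satisfies
\begin{equation}\label{eq:witten}
\int_{\hat M}|\hat\na\psi|^2\,d\mu_{\hat g}=\int_{\hat M}|\hat\Dir\psi|^2\,d\mu_{\hat g}<\infty .
\end{equation}
\end{proposition}

\begin{proof}
In a $g_C$-orthonormal frame, and for large $r$,
\[
\hat\na_l\psi_0=\frac18\sum_{i,j}\big(\na^C_ik_{lj}-\na^C_jk_{li}\big)\,e_i\cdot e_j\cdot\psi_0+O(r^{-2\tau-1}).
\]
Since $2\tau+2>n$, both integrals in~\eqref{eq:witten} are finite. Since $\RRR_{\hat g}=0$, the Lichnerowicz formula expresses their difference as the limit of
\[
\int_{\{r=R\}}\sum_{e_l\perp\nu}{\rm Re}\,\langle\nu\cdot e_l\cdot\hat\na_l\psi_0,\psi_0\rangle\,d\sigma ,
\]
where $\nu$ is the outer unit normal.

Insert the expansion of $\hat\na_l\psi_0$. The terms of Clifford degree two have zero real part. Those of degree four cancel, because $k$ is symmetric. What remains is $\frac14\mathfrak m(R)+O(R^{n-2-2\tau})$, where
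\[
\mathfrak m(R)=\int_{\{r=R\}}({\rm div}\,k-d\,{\rm tr}\,k)(\pa_r)\,d\sigma
\]
is computed with $g_C$.

To see that $\mathfrak m(R)\to0$, we use the cut-off argument of Herzlich~\cite{Her}. On the annulus $A=\{R/2\le r\le R\}$, let $g'=g_C+\chi(r/R)k$. Here $\chi$ vanishes near $1/2$ and equals $1$ near $1$. Let $G'$ be the Einstein tensor of $g'$, and let $X=r\pa_r$.

The cone is Ricci flat and $\na^CX={\rm id}$. Hence, on $A$,
\[
G'=O(R^{-\tau-2}),\qquad \na'X={\rm id}+O(R^{-\tau}),
\]
and
\[
\RRR_{g'}={\rm div}\big({\rm div}(\chi k)-d\,{\rm tr}(\chi k)\big)+O(R^{-2\tau-2}).
\]
The contracted Bianchi identity now gives
\[
\int_{\{r=R\}}G'(X,\nu)=\int_A\langle G',\na'X\rangle=-\frac{n-2}2\int_A\RRR_{g'}+o(1)=-\frac{n-2}2\,\mathfrak m(R)+o(1).
\]
Near $\{r=R\}$ we have $g'=\hat g$. So the left hand side is $O(R^{2-n})$, by~\eqref{eq:decay}.
\end{proof}

The next statement takes the place of the analysis at the second end of $\hat M$.

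\begin{proposition}\label{prop:dense}
The image under $\hat\Dir$ of the smooth compactly supported spinors is dense in $L^2(\hat M,\hat g)$.
\end{proposition}

\begin{proof}
A spinor $\Phi\in L^2$ orthogonal to the image is smooth and satisfies $\hat\Dir\Phi=0$. By conformal covariance, $\Theta=e^{(n-1)f/2}\Phi$ is a harmonic spinor for $g$, and
\[
\int e^f|\Theta|^2\,d\mu_g=\int|\Phi|^2\,d\mu_{\hat g}<\infty .
\]
Since $|\na f|_g$ is bounded, the integral
\[
I=\int e^f\,|\na f|_g^2\,|\Theta|^2\,d\mu_g
\]
is finite too. For every compactly supported function $\eta$, the Lichnerowicz formula gives
\begin{equation}\label{eq:agmon}
\int\Big(|\na(\eta\Theta)|^2+\frac{\RRR_g}4\,\eta^2|\Theta|^2\Big)d\mu_g=\int|\na\eta|_g^2\,|\Theta|^2\,d\mu_g .
\end{equation}
Take $\eta=e^{f/2}\zeta(f/j)$, where $\zeta\in C_c^\infty(\R)$ and $\zeta(0)=1$. This function has compact support, because $f$ is proper. Drop the first term in~\eqref{eq:agmon}, use~\eqref{eq:Rg} and let $j\to\infty$. By dominated convergence,
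\[
\frac{(n-1)(n-2)}4\,I\le\frac14\,I .
\]
Hence $I=0$. Since $f$ is analytic and nonconstant, $\na f\ne0$ on a dense set, and so $\Theta=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cone} and Theorem~\ref{thm:vol}}\label{sec:proofs}

\subsection{Rigidity on cones.}
By Proposition~\ref{prop:dense}, there are compactly supported spinors $\xi_j$ such that $\psi_j=\psi_0+\xi_j$ satisfies $\hat\Dir\psi_j\to0$ in $L^2$. By Proposition~\ref{prop:witten}, $\hat\na\psi_j\to0$ in $L^2$ as well. In particular $\hat\na\xi_j$ is bounded in $L^2$.

The Hardy inequality along the rays of the cone, applied to $|\xi_j|$, gives
\[
\int_{\{r\ge r_1\}}r^{-2}|\xi_j|^2\le C
\]
on the end of $M$, for a fixed large $r_1$. Together with the Poincar\'e inequality for $|\psi_j|$ on connected compact domains, this bounds $\psi_j$ in $H^1_{\rm loc}(\hat M)$. A subsequence converges weakly to a parallel spinor $\psi$ with $r^{-1}(\psi-\psi_0)\in L^2(\{r\ge r_1\})$. Since $r^{-1}\psi_0\notin L^2(\{r\ge r_1\})$, we have $\psi\ne0$.

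Thus $\hat g$ is Ricci flat, and~\eqref{eq:hatric} yields $\na^2\ffi=0$. Then $c=|\na\ffi|_g$ is a positive constant. As $\ffi$ is proper, its gradient flow identifies $M$ with $[0,\infty)\times\pa M$, and
\[
g=c^{-2}d\ffi\otimes d\ffi+g_{\pa M}.
\]
In particular $\pa M$ is connected. By~\eqref{eq:qe}, we have $g_{\pa M}=\varrho_0^2h'$, where $\varrho_0=(n-2)/c$ and $\Ric_{h'}=(n-2)h'$.

Put $\varrho=\varrho_0(1-u^2)^{-1/(n-2)}$. Then $d\varrho/\varrho=u\,d\ffi/(n-2)$, and therefore
\[
g_0=u^{-2}d\varrho\otimes d\varrho+\varrho^2h',\qquad u^2=1-(\varrho_0/\varrho)^{n-2}.
\]
This is the solution~\eqref{eq:schw} over $(\pa M,h')$. Its tangent cone at infinity is the cone over $h'$, and it is also the cone over $h$. Hence $h'$ is isometric to $h$, which proves Theorem~\ref{thm:cone}.

\subsection{Volume of remote balls.}
From now on $n\ge4$ and $\theta>0$. Set $U=\log u$ and $d\mu=u\,d\mu_{g_0}$.

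A minimizing curve between interior points does not meet $\pa M$. Indeed, a tangential contact is excluded because $\pa M$ is totally geodesic. A transversal crossing in the double could be reflected to give a minimizing curve with a corner.

The first equation in~\eqref{eq:static} says that
\begin{equation}\label{eq:BE}
\Ric-\D^2U=dU\otimes dU .
\end{equation}
Let $\mathcal A(s)$ be the density of $\mu$ in polar coordinates, along a minimizing geodesic from an interior point. We use two comparison results that follow from~\eqref{eq:BE}.
\begin{itemize}
\item The function $\mathcal A(s)/s^{n}$ is nonincreasing~\cite{Qian}.
\item As long as $|U|\le\ep$ along the geodesic, $\mathcal A(s)/s^{n-1+4\ep}$ is nonincreasing~\cite{WW}.
\end{itemize}

\begin{lemma}\label{lem:vol}
With $d=d(o,x)$, we have
\[
\liminf_{x\to\infty}\frac{|B(x,d/2)|}{\omega_n(d/2)^n}\ge\theta .
\]
\end{lemma}

\begin{proof}
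Fix $\Lambda>2$ and $\ep>0$. Let $K$ be the compact set $\{u\le e^{-\ep}\}$, and let $K'$ be its $1$-neighborhood. For large $d$, the ball $B(x,d/2)$ is disjoint from $K'$.

Consider the points of $B(x,\Lambda d)$ whose minimizing geodesic from $x$ meets $K$. Each such geodesic contains a unit segment in $K'$, just before it first meets $K$. By the first comparison, these points have measure at most $\Lambda d\,(2\Lambda)^n\mu(K')=o(d^n)$.

By the second comparison, the other points of $B(x,\Lambda d)$ have measure at most $(2\Lambda)^{n+4\ep}\mu(B(x,d/2))$. Now $B(x,\Lambda d)$ contains $B(o,(\Lambda-1)d)$, and $u\to1$. So the lower limit is at least
\[
\theta\,(1-1/\Lambda)^n\,(2\Lambda)^{-4\ep}.
\]
Let $\ep\to0$ and then $\Lambda\to\infty$.
\end{proof}

\subsection{Blow-down of the end.}
The metric $\gamma=u^{2/(n-2)}g_0$ satisfies
\begin{equation}\label{eq:gamma}
\Ric_\gamma=\frac{n-1}{n-2}\,dU\otimes dU,\qquad \Delta_\gamma U=0 .
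\end{equation}
In the rest of this section, norms and derivatives refer to $\gamma$ unless otherwise indicated.

Fix a regular value $u_1\in(0,1)$. On $\{u\ge u_1\}$ put
\[
\rho=a+{\rm dist}_\gamma(\cdot,\{u=u_1\}),
\]
where $a>0$ is so small that the mean curvature of $\{u=u_1\}$ is at most $(n-1)/a$ in absolute value. Then $\rho/d(o,\cdot)\to1$ at infinity. Proposition~\ref{prop:pot} and the Cheng--Yau estimate give $|dU|=O(\rho^{1-n})$. Hence
\[
\rho^2\,|\Ric_\gamma|\to0 .
\]
By Lemma~\ref{lem:vol} and the Bishop--Gromov inequality, the $\gamma$-balls centered at $x$ with radius at most $\rho(x)/3$ have volume ratio at least $\theta-o(1)$.

Laplacian comparison gives $\Delta_\gamma\rho\le(n-1)/\rho$, so that $\Delta_\gamma\rho^{2-n}$ is a nonnegative measure. Its mass outside a compact set is finite. To see this, test it with a fixed inner cut-off times a nonincreasing cut-off $\chi(\rho/R)$. The term containing $\chi'$ is nonpositive, and the remaining term does not depend on $R$.

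Let $x_i\to\infty$, and rescale $\gamma$ and $\rho$ so that $\rho(x_i)=1$. Pass to a limit of the balls of radius $1/3$ about $x_i$. Consider an open set on which the metrics converge in $C^{1,\alpha}$. There the limit metric $\gamma_\infty$ is Ricci flat.

The mass of $\Delta_\gamma\rho^{2-n}$ is scale invariant, and on these balls it tends to zero. So the limit function $\rho_\infty^{2-n}$ is harmonic, and hence smooth. Also $|d\rho_\infty|=1$, because $\rho_\infty$ is $1$-Lipschitz and decreases at unit rate along a geodesic from each point. Thus $\Delta\rho_\infty=(n-1)/\rho_\infty$. Bochner's formula then gives equality in $|\na^2\rho_\infty|^2\ge(\Delta\rho_\infty)^2/(n-1)$, that is,
\begin{equation}\label{eq:cone}
\na^2\rho_\infty^2=2\gamma_\infty .
\end{equation}

\begin{lemma}\label{lem:curv}
Let $\delta>0$. Assume that $n=4$, or that $\theta>1-\ep$ for a suitable $\ep=\ep(n,\delta)>0$. Then all the rescaled metrics subconverge smoothly near $x_i$, and
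\[
\limsup_{x\to\infty}\rho^2\,|\Rm_\gamma|\le\delta .
\]
\end{lemma}

\begin{proof}
A ball with small Ricci curvature and almost Euclidean volume is $C^{1,\alpha}$-close to a flat ball near its center~\cite{And90,Col}. In harmonic coordinates,~\eqref{eq:gamma} is an elliptic system, which improves this to closeness in every $C^k$. This proves the lemma when $\theta$ is close to $1$.

Let $n=4$. By~\cite{CN}, a noncollapsed limit of $4$-manifolds with bounded Ricci curvature is an orbifold with isolated singular points, and the convergence is $C^{1,\alpha}$ away from them. By~\eqref{eq:cone}, the regular part is locally a Ricci-flat cone. Its links are $3$-dimensional Einstein manifolds, so it is flat.

Suppose that there is a singular point. A neighborhood of it is the quotient of a Euclidean ball by a nontrivial group acting freely on the spheres. By~\eqref{eq:cone}, the lift of $\rho_\infty^2$ has the form $|y|^2+b\cdot y+c$. Invariance forces $b=0$, and then $|d\rho_\infty|=1$ forces $c=0$. This contradicts $\rho_\infty\ge2/3$.

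Hence the limit is a flat manifold. As in the first case, the convergence is smooth, and so $\rho^2|\Rm_\gamma|\to0$.
\end{proof}

Under the hypotheses of Lemma~\ref{lem:curv}, there is a smooth function $\tilde\rho$ on the end such that
\begin{equation}\label{eq:smooth}
\tilde\rho/\rho\to1,\qquad |d\tilde\rho|\to1,\qquad \tilde\rho\,\Delta_\gamma\tilde\rho\to n-1 .
\end{equation}
Indeed, on each ball of radius $c\rho(x)$, pulling back the limit function gives a function with these properties and with scale-invariant $C^3$ bounds. On overlaps, two such functions differ by $o(1)$ in the rescaled $C^0$ norm. By interpolation the same holds in $C^2$. A partition of unity glues them together.

\subsection{Improved decay and conclusion.}
The metric $\mathbf g=g_0+u^2dt\otimes dt$ is Ricci flat in dimension $n+1$. Interior estimates give $|\D^2u|=O(\rho^{-n})$. Hence the curvature $\mathbf{Rm}$ of $\mathbf g$ satisfies
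\[
|\mathbf{Rm}|=|\Rm_\gamma|(1+o(1))+O(\rho^{-n}).
\]
Let $v=|\mathbf{Rm}|^{(n-2)/n}$. The refined Kato inequality for Einstein metrics~\cite[Section~4]{BKN} gives
\[
\Delta_{\mathbf g}v\ge-C_n|\mathbf{Rm}|\,v\qquad\text{where }v>0 .
\]
On functions independent of $t$ we have $\Delta_{\mathbf g}=u^{2/(n-2)}\Delta_\gamma$. Therefore, far out,
\begin{equation}\label{eq:sub}
\Delta_\gamma v\ge-2C_n\delta\,\tilde\rho^{-2}v\qquad\text{where }v>0 .
\end{equation}
On the other hand,~\eqref{eq:smooth} gives
\[
\Delta_\gamma\tilde\rho^{-\beta}=-\big(\beta(n-2-\beta)+o(1)\big)\,\tilde\rho^{-\beta-2}.
\]

Set $\beta_0=(n-2)/n$ and $\beta_1=3(n-2)/4$. Fix $\delta$ so small that $2C_n\delta<\beta_i(n-2-\beta_i)$ for $i=0,1$. Define
\[
\ep_n=\min\{\ep(n,\delta),1/2\},
\]
and assume from now on that $n=4$ or $\theta>1-\ep_n$.

For $\kappa>0$ let $w=A\tilde\rho^{-\beta_1}+\kappa\tilde\rho^{-\beta_0}$. Choose a large $R_0$, and then $A$ so that $v\le A\tilde\rho^{-\beta_1}$ on $\{\tilde\rho=R_0\}$. Since $v=O(\rho^{-2\beta_0})$, the ratio $v/w$ tends to zero at infinity. At a positive interior maximum of $v/w$ we would have
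\[
\frac{\Delta_\gamma v}{v}\le\frac{\Delta_\gamma w}{w}<-2C_n\delta\,\tilde\rho^{-2},
\]
against~\eqref{eq:sub}. So $v\le w$ on $\{\tilde\rho\ge R_0\}$. Letting $\kappa\to0$ gives $|\mathbf{Rm}|=O(\rho^{-3n/4})$, and hence
\[
|\Rm_\gamma|=O(\rho^{-3}).
\]

By~\cite[Theorem~1.1]{BKN}, Euclidean volume growth and curvature decay faster than quadratic imply that the end is ALE in the $C^{1,\alpha}$ sense, with some positive order and some group $\Gamma$. In particular $\theta=1/|\Gamma|$.

We improve the order by the standard bootstrap~\cite{Bartnik,BKN}. Use $\Gamma$-equivariant $\gamma$-harmonic coordinates $y$ on the universal cover of the end, and put $r=|y|$. By~\eqref{eq:gamma}, if $\gamma-\delta_{\rm eucl}$ has order $\tau$, then
\[
\Delta_{\rm eucl}\gamma_{ij}=O(r^{-2-2\tau})+O(r^{2-2n}).
\]
Iterating, we reach every order $\tau<n-2$. Since $2(n-2)>n-1$, one more step gives
\[
\gamma_{ij}=\delta_{ij}+c_{ij}r^{2-n}+O_2(r^{1-n}),
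\]
with constants $c_{ij}$. The harmonic gauge condition forces $c_{ij}=\frac12({\rm tr}\,c)\,\delta_{ij}$, and so $c=0$. The equation $\Delta_\gamma U=0$ then gives $U=-mr^{2-n}+O_2(r^{1-n})$ for a constant $m$. We conclude that
\begin{equation}\label{eq:AF}
g_0=\Big(1+\frac{2m}{n-2}\,r^{2-n}\Big)\delta_{\rm eucl}+O_2(r^{1-n}),\qquad u=1-mr^{2-n}+O_2(r^{1-n}).
\end{equation}
This proves (ii).

In cases (i) and (iii) we have $\theta>1/2$, so $\Gamma$ is trivial. A static black hole with one Euclidean end satisfying~\eqref{eq:AF} is a Schwarzschild--Tangherlini solution, by~\cite{Hw,GIS} and the Positive Mass Theorem in all dimensions~\cite{SY}. The proof of Theorem~\ref{thm:vol} is complete.

\section*{Appendix}

We prove Proposition~\ref{prop:pot}. Let $U=\log u$, $d\mu=u\,d\mu_{g_0}$ and $L=u^{-1}{\rm div}(u\,\D\,\cdot)$, so that $LU=0$ in the interior. Write $V(R)=\mu(B(o,R))$ and $r=d(o,x)$.

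\smallskip
\emph{Analytic tools.} As noted before~\eqref{eq:BE}, the interior of $M$ is geodesically convex. Together with~\eqref{eq:BE}, this shows that $(M,d,\mu)$ satisfies the curvature-dimension condition ${\rm CD}(0,n+1)$~\cite{St06}. It is therefore doubling and satisfies a scale-invariant Poincar\'e inequality~\cite{Raj}.

By~\cite{St96}, the heat kernel $p_t$ of the form $\int|\D\cdot|^2d\mu$ has Gaussian upper bounds and satisfies a H\"older estimate, with some exponent $\alpha>0$. Moreover, $L$-harmonic functions on $M$ of growth $o(r^\alpha)$ are constant.

Bochner's formula reads $\frac12L|\D U|^2=|\D^2U|^2+|\D U|^4$. With the weighted Laplacian comparison, it gives the estimate of Case~\cite{Case} (see also~\cite{Rei}):
\begin{equation*}
|\D U|\le C/{\rm dist}(\cdot,\pa M).\tag{A-1}
\end{equation*}

\smallskip
\emph{A representation formula.} Choose $u_1>0$ so small that the components of $\{u<u_1\}$ meeting $\pa M$ form a collar, whose closure does not contain $o$. Let $\tilde U$ equal $\log u_1$ on the collar and $U$ elsewhere. Then $L\tilde U=\nu$, where $\nu$ is the nonzero positive measure $|\D u|\,d\sigma$ on the inner boundary of the collar.

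By (A-1), $|\tilde U|\le C\log r$ for large $r$. Testing $L\tilde U=\nu$ with a cut-off at scale $R$, and using (A-1) again, gives $\nu(M)\le CR^{-2}V(2R)$. Hence
\begin{equation*}
V(R)\ge cR^2\qquad\text{for }R\ge1.\tag{A-2}
\end{equation*}

Put $P_t\nu(x)=\int p_t(x,y)\,d\nu(y)$ and
\[
H(x)=\int_0^\infty\big(P_t\nu(o)-P_t\nu(x)\big)\,dt .
\]
The integral converges by the H\"older estimate and (A-2), and $LH=\nu$. For large $r$, the Gaussian bound and doubling give
\[
\int_0^{r^2}P_t\nu(x)\,dt\le\frac{Cr^2}{V(r)}.
\]
For $t\ge r^2$, the H\"older estimate gives
\[
|P_t\nu(o)-P_t\nu(x)|\le C\Big(\frac r{\sqrt t}\Big)^{\alpha}\frac1{V(\sqrt t)}.
\]
Consequently
\begin{equation*}
H(x)=\int_0^{r^2}P_t\nu(o)\,dt+O\Big(\int_{r^2}^\infty\Big(\frac r{\sqrt t}\Big)^{\alpha}\frac{dt}{V(\sqrt t)}\Big).\tag{A-3}
\end{equation*}
By (A-2), the error term is bounded. The main term is nonnegative and is $O(\log r)$. Thus $\tilde U-H$ is an $L$-harmonic function of logarithmic growth, so it is constant.

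\smallskip
\emph{Conclusion.} It follows that $\tilde U$ is bounded below. Since $\theta>0$, this improves (A-2) to $V(R)\ge cR^n$. Then $P_t\nu(o)=O(t^{-n/2})$, and (A-3) gives
\[
U=U_\infty+O(r^{2-n})
\]
for a constant $U_\infty$. We normalize $U_\infty=0$. The maximum principle then gives $u<1$.

Finally, suppose that $M$ has two ends. Take a Lipschitz function with compactly supported gradient that equals $0$ on one end and $1$ on the other. By doubling, each of the two ends meets $B(o,2R)$ in a set of measure at least $cV(R)\ge cR^n$, for large $R$. The Poincar\'e inequality on this ball gives $cR^n\le CR^2$, which is impossible for $n\ge3$. \qed

\end{document}
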